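# Realizing locally planar triangulations as polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünbaum asked whether every triangulated orientable surface embeds in ℝ³ with flat triangles. This holds for the sphere and the torus and fails from genus 5 on. We settle the locally planar case. Every triangulation of genus g whose non-contractible cycles all have length at least C√g log g is realizable. Polynomial dependence on g is necessary: length g^c does not suffice. We also show that some triangulated surfaces are not realizable even in ℝ⁴.

## 1. Introduction

Throughout, S is a closed connected orientable surface of genus g, and triangulations are simplicial complexes. A triangulation is *realizable* in ℝ^d if it has an embedding that is affine on each triangle. Its *edge-width* is the length of a shortest non-contractible cycle.

Let w(g) be the least w such that every triangulation of S of edge-width at least w is realizable in ℝ³. Many theorems about planar graphs survive on surfaces when the edge-width is large. We ask whether Steinitz's theorem does: is w(g) finite, and is it bounded independently of g?

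### Previous results

All triangulated spheres are realizable, by Steinitz's theorem. So are all triangulated tori, by Archdeacon, Bonnington and Ellis-Monaghan [1]. For g ≥ 2, I know of no published finite bound on w(g). One obstacle is that vertex splitting is not known to preserve realizability [12].

Bokowski and Guedes de Oliveira [2] found a non-realizable triangulation of genus 6, and Schewe [19] found one of every genus g ≥ 5. These proofs are computer searches; Ziegler [27] notes the lack of a general method. The examples have edge-width 3, so they give only w(g) ≥ 4.

Every triangulated surface is realizable in ℝ⁵ and embeds piecewise linearly in ℝ⁴. Realizability in ℝ⁴ is known for tori and projective planes [4]. Counterexamples in ℝ⁴ are known among general 2-complexes [3, 16] but, to my knowledge, not among surfaces.

### New results

**Theorem 1.** There are constants c, C > 0 such that w(g) ≤ C√g log g for all g ≥ 2, and w(g) ≥ g^c for all large g.

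The upper bound rests on a new bound for planarizing cycles. A *cut system* is a family of g disjoint simple closed curves in S that are independent in homology mod 2. Cutting along them leaves a sphere with 2g holes.

**Theorem 2.** There is a constant C with the following property. Let g, Δ ≥ 2, and let G be a triangulation of S of edge-width at least CΔ√g log(Δg). Then there is a cut system γ₁,…,γ_g such that G contains five chordless cycles homotopic to each γ_i, with all 5g cycles pairwise at distance at least Δ.

The planarizing-cycle theorems of Thomassen [21] and Yu [26] require width exponential in g. The surface-minor theorem of Gorsky, Seweryn and Wiederrecht [10] gives disjoint planarizing cycles at polynomial width. I know of no earlier sublinear bound.

**Theorem 3.** For every w there is a closed orientable triangulated surface of edge-width at least w that is not realizable in ℝ⁴.

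Theorem 3 is a short extension of an argument of Newman [16]. I do not determine the exponent of w(g), nor decide whether every triangulation of genus 2, 3 or 4 is realizable.

### The method

Ophelders, Rutter, Speckmann and Verbeek [17] draw a graph inside a polygon as follows. Diagonals cut the polygon into pieces arranged in a tree. They first find a *sketch*: a non-injective placement of the vertices in this structure that keeps neighbours close. Conditions on graph distances guarantee that a sketch exists. Planarity is recovered only afterwards, by contracting to a minimal instance.

One step of our proof adapts the notion of a sketch to the universal cover of S, with the lifts of a cut system as the diagonals. Section 2 chooses the cut system. Section 3 builds the sketch and extracts disjoint cycles from it. Section 4 turns these cycles into a polyhedron. Sections 5 and 6 prove the lower bounds by counting.

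### Conventions

Homology has coefficients in ℤ/2. For U ⊂ S, let ρ(U) be the dimension of the image of H₁(U) in H₁(S). For a compact subpolyhedron Y, Lefschetz duality says that the images of H₁(Y) and H₁(S∖Y) are orthogonal complements under the intersection form. Hence

ρ(Y) + ρ(S∖Y) = 2g.  (1)

## 2. A cut system crossing each edge O(√g) times

Consider chords (a_i,b_i) with distinct endpoints on a line. A *stack* is a family with a₁<…<a_r<b_r<…<b₁. A *wave* is a family with a₁<…<a_r<b₁<…<b_r.

**Lemma 4.** Any m chords contain stacks and waves that span pairwise disjoint intervals and have at least √(m/2) chords in total.

*Proof.* Split the line so that m endpoints lie on each side. If at least m/2 chords cross the split, apply the Erdős–Szekeres theorem to them. Otherwise each side contains more than m/4 whole chords, and induction gives at least 2√(m/8) = √(m/2). ∎

The next lemma improves on the O(g) crossings per edge given by canonical systems of loops [13].

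**Lemma 5.** Let F be a spanning tree of a triangulation G of S. There is a cut system that avoids F and crosses each edge of G at most 12√g times in total.

*Proof.* The duals of the edges outside F form a connected graph whose regular neighbourhood avoids F and has genus g and one boundary circle. We prove the following by induction on h.

> Let H be a connected subgraph of this graph whose regular neighbourhood N has genus h and one boundary circle. Then N contains h disjoint simple closed curves, independent in H₁(N), that cross each edge of G at most 12√h times in total.

The case h = 0 is trivial. For h ≥ 1, fix a spanning tree of H. Across the band of each of the other 2h edges, draw an arc from ∂N to ∂N that avoids G. Regard these arcs as chords of ∂N, cut open at a point.

Closing the chords through a disc capping ∂N gives a basis of H₁(N), dual to the fundamental cycles of H. Two basis elements have intersection number 1 exactly when their endpoints interleave.

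Apply Lemma 4 to obtain at least √h chords. Treat a single chord as a stack, and discard one chord from each remaining wave of odd size. Form closed curves as follows.

- In a wave, join chords 2i−1 and 2i by the boundary arcs [a_{2i−1},a_{2i}] and [b_{2i−1},b_{2i}].
- In a stack, replace each chord by two parallel copies. Join the inner copy of chord i to the outer copy of chord i+1 by the two boundary arcs between them. Close the inner copy of the last chord by the boundary arc it spans.

Suppose the stacks have σ chords in total and the waves have 2τ. We obtain p = σ+τ ≥ √h/3 curves. They are simple, disjoint and independent, and their classes lie in the span V of the chords used. They cross each edge of G at most twice in total, because that edge meets ∂N at most twice.

Delete from H the edges corresponding to the chords used. The remaining graph is connected and has cycle space V^⊥.

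On a wave of even size, the intersection matrix has zeros on the diagonal and ones elsewhere, so its square is the identity mod 2. Hence V∩V^⊥ is spanned by the σ stack chords. The intersection form on V^⊥ therefore has rank (2h−σ−2τ)−σ = 2(h−p). So the neighbourhood of the remaining graph has genus h−p.

While that neighbourhood has several boundary circles, delete an edge whose two sides lie on different circles. This preserves connectivity and genus. A sufficiently thin neighbourhood N′ of the final graph avoids our p curves, and induction gives h−p curves in N′.

The space H₁(N′) is nondegenerate and orthogonal to V, so it meets V trivially. Thus all h curves are independent. Finally, √h−√(h−p) ≥ p/(2√h) ≥ 1/6, so 2+12√(h−p) ≤ 12√h. ∎

## 3. Sketches

Let g ≥ 2, let π = π₁(S), and let G̃ be the lift of G to the universal cover. Write d for graph distance.

Fix a cut system γ₁,…,γ_g. Its lifts cut the cover into regions whose adjacency graph is a tree 𝒯. Give the edges of 𝒯 length 1, and write |xy| for the distance between points x and y of 𝒯. The group π acts on 𝒯. The stabilizer of an edge dual to a lift of γ_i is generated by a conjugate of γ_i and fixes that edge pointwise.

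A *λ-sketch* is a π-equivariant map f: V(G̃) → 𝒯 with |f(u)f(v)| ≤ λ for every edge uv.

The hypothesis of the next lemma plays the role of the Pair Condition in [17]. The proof places each vertex where the pulls of all vertices balance.

**Lemma 6.** Let λ > 0. Suppose an equivariant map f₀: V(G̃) → 𝒯 and a constant κ satisfy

|f₀(u)f₀(v)| ≤ κ + (λ/2)·d(u,v) for all u, v.  (2)

Then a λ-sketch exists.

*Proof.* For a vertex v and a point x ∈ 𝒯, put

Φ_v(x) = max_u ( |x f₀(u)| − λ·d(u,v) ).

By (2), every term with d(u,v) > 2κ/λ is smaller than the term u = v. So only finitely many u matter, and Φ_v attains its minimum at a point y of the finite subtree spanned by their images.

Let x ≠ y. Some u attaining the maximum at y has y on the path from x to f₀(u); otherwise a small move from y towards x would decrease Φ_v. Therefore

Φ_v(x) ≥ Φ_v(y) + |xy|.  (3)

So the minimizer is unique. Call it f(v). By uniqueness, f is equivariant.

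If v and v′ are adjacent, then |Φ_v−Φ_{v′}| ≤ λ everywhere. Add (3) for v at x = f(v′) to (3) for v′ at x = f(v). This gives 2|f(v)f(v′)| ≤ 2λ. ∎

**Lemma 7.** Let Δ ≥ 2. If G has a λ-sketch with λ = 1/(6(Δ+2)), then G contains the 5g cycles of Theorem 2.

*Proof.* For each i, choose an edge of 𝒯 dual to a lift of γ_i, and take the five points at distances 1/6,…,5/6 along it. Any two distinct translates of these 5g points are at least 1/6 apart.

For such a point x, let W̃_x = {v : |f(v)x| ≤ λ}, and let W_x be its projection to G. For distinct points x and x′, the sets W̃_x and W̃_{x′} are at distance at least (1/6−2λ)/λ = Δ. This has two consequences.

- The 5g sets W_x are pairwise at distance at least Δ.
- A walk in the induced subgraph G[W_x] lifts to a walk that stays in W̃_x. So a closed walk in G[W_x] represents an element of the stabilizer of x, and is freely homotopic to a power of the corresponding γ_i.

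We claim that G[W_x] contains a non-contractible cycle. Suppose not. The complement of the subcomplex induced by W_x deformation retracts to the subcomplex induced by the other vertices. By (1), G−W_x then contains a closed walk with odd intersection number with γ_i.

Lift this walk to a walk from v to hv, where h ∈ π. The images of its vertices are more than λ away from the orbit of x, and consecutive images are at most λ apart. So the path from f(v) to hf(v) avoids that orbit.

However, the parity of the number of orbit points on the path from y to hy is the same for all y outside the orbit. Taking y to be a vertex of 𝒯 shows that it equals the intersection number of h with γ_i, which is odd. This contradiction proves the claim.

A shortest non-contractible cycle in G[W_x] is chordless. Non-contractible simple curves on S are primitive, so this cycle is homotopic to γ_i up to orientation. ∎

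To obtain (2), we use the exponential-shift clustering of Miller, Peng and Xu [15]; compare Filtser [7].

**Lemma 8.** There is a constant C₁ with the following property. Let G be a connected graph on n ≥ 3 vertices and s a positive integer. Put ℓ = ⌈2 ln n⌉ and r = sℓ. Then G has a spanning forest of trees of radius at most r such that any two vertices at distance at most r are joined by a shortest path meeting at most C₁ℓ trees.

*Proof.* Give each vertex c an independent exponential variable δ_c of mean s. Assign v to the vertex c attaining m(v) = max_c (δ_c − d(c,v)). The function m is positive and 1-Lipschitz.

If v is assigned to c, then so is every vertex on a shortest c–v path, and d(c,v) < δ_c. With probability at least 2/3, all δ_c are at most r. In that case the classes have spanning trees of radius at most r.

Fix one shortest path for each pair of vertices at distance at most r. On such a path let v₀,v₁,… be every s-th vertex, and put k_j = ⌈m(v_j)/s⌉. Consecutive values differ by at most 1. So when all δ_c ≤ r, there are at most ℓ·3^ℓ possible sequences (k_j).

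Fix one sequence and put θ_c = min_j (sk_j + d(c,v_j)). If this sequence occurs, then δ_c ≤ θ_c for every c. If moreover a path vertex v within distance s of v_j is assigned to c, then

δ_c = m(v) + d(c,v) ≥ m(v_j) + d(c,v_j) − 2s > θ_c − 3s.

By memorylessness, Pr(δ_c ≤ θ_c | δ_c > θ_c−3s) ≤ 1−e⁻³. Condition on the set of c with δ_c > θ_c−3s. It follows that, with probability at most (1−e⁻³)^{C₁ℓ}, the sequence occurs and the path meets more than C₁ℓ classes.

For large C₁, the sum of these probabilities over the at most n²ℓ3^ℓ choices of path and sequence is less than 1/3. ∎

**Proof of Theorem 2.** Let w = ⌈CΔ√g log(Δg)⌉ and λ = 1/(6(Δ+2)).

First we pass to a minimal instance. If there is a non-facial 3-cycle, it bounds a disc; collapse the interior vertices of that disc to one corner. If there is none, contract an edge that lies on no non-contractible cycle of length w. Repeat while possible.

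Each step yields a triangulation of edge-width at least w, through a simplicial map homotopic to a homeomorphism. Sketches pull back along such maps. By Lemma 7, it therefore suffices to find a λ-sketch of the final triangulation, which we again call G.

Now G has edge-width w, and every edge lies on a non-contractible cycle of length w. Delecroix, Fontaine and de Mesmay [6, Theorem 1.1] proved that such a triangulation has at most 966w²g edges.

Apply Lemma 8 with s = ⌈24C₁√g/λ⌉. Then r = O(Δ√g log(wg)), so 6r+1 < w if C is large. Extend the forest to a spanning tree and take the cut system of Lemma 5. Let f₀ send each vertex of G̃ to the region containing it.

Let ũ and ṽ be at distance at most r in G̃, with projections u and v. Using the trees met by the path from Lemma 8, we find a u–v walk with at most C₁ℓ non-forest edges that stays within distance 3r of u.

Every closed walk within distance 3r of u is a product of loops of length at most 6r+1, and so is contractible. Hence our walk lifts to a walk from ũ to ṽ. Forest edges do not cross the cut system, so

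|f₀(ũ)f₀(ṽ)| ≤ κ := 12C₁ℓ√g ≤ λr/2.

Cutting an arbitrary shortest path into pieces of length at most r now gives (2). Lemma 6 supplies the sketch. ∎

## 4. From cycles to a polyhedron

The following proposition, together with Theorem 2 for Δ = 2, proves the upper bound in Theorem 1.

**Proposition 9.** Let g ≥ 2. If G has edge-width at least 9 and contains the 5g cycles of Theorem 2 with Δ = 2, then G is realizable in ℝ³.

We build a convex polytope with g long tubes attached. As in [1], the pieces come from planar drawings. We use three classical facts.

- **(F1)** Suppose the faces of a connected plane graph are bounded by cycles, any two of which meet in nothing, a vertex or an edge. Then the graph is 3-connected, so it is the graph of a convex polytope (Steinitz). Any drawing of its outer cycle as a strictly convex polygon extends to a straight-line drawing with strictly convex faces (Tutte [22]).
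- **(F2)** Draw the boundary of a triangulated disc as a convex polygon, allowing vertices in the interiors of sides. If no chord has both ends on one side, the drawing extends to a straight-line embedding of the disc (Floater [8]).
- **(F3)** (Hex lemma.) In a triangulated annulus, a vertex set meeting every path between the two boundary cycles contains a cycle going around the annulus. In a triangulated disc, two boundary vertices are joined by a path whose inner vertices are interior, unless a chord joins the two open boundary arcs between them.

The first lemma lets two halves of a tube meet.

**Lemma 10.** Let X be a triangulated annulus with chordless boundary cycles R and R′ at distance at least 2. Suppose every cycle going around X has length at least 9. Then X has a chordless cycle J going around it, disjoint from R and R′, with the following property.

For any strictly convex drawings of R and R′, the two annuli into which J cuts X have straight-line embeddings with these outer boundaries, and the two resulting drawings of J differ by an invertible affine map.

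*Proof.* By (F3) and Menger's theorem there are nine disjoint R–R′ paths. Number them cyclically. For i = 1,2,3, let P_i be a shortest R–R′ path whose inner vertices are inner vertices of path 3i.

Each P_i is induced. Among its inner vertices, only the first has a neighbour on R, and only the last has a neighbour on R′. The path P_i and all neighbours of its inner vertices lie in the closed sector between paths 3i−1 and 3i+1. These three sectors are disjoint.

Choose an inner vertex a_i of each P_i. Consider the disc between P_i and P_{i+1}. Its only possible chords join a first inner vertex to R or a last inner vertex to R′. None of these joins the two open boundary arcs between a_i and a_{i+1}. By (F3), a path through the interior of the disc joins a_i to a_{i+1}; take a shortest one. The three paths form a chordless cycle J.

Now draw R as prescribed. Let b_i be the end of P_i on R, and let o be the centroid of b₁, b₂, b₃. Place a_i at (o+b_i)/2. Draw the part of P_i from b_i to a_i along the segment b_i a_i. Space the arc of J from a_i to a_{i+1} evenly along the segment a_i a_{i+1}.

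This creates three convex regions between R and J. Each side of each region is an induced path, so (F2) fills them.

Do the same for R′. In both drawings J is a triangle with the same three corner vertices and evenly subdivided sides. ∎

The second lemma lets the bends of a tube absorb the affine mismatch. For u_j ∈ ℝ³∖{0}, orient V_j = ℝ³/ℝu_j by det(·,·,u_j). A linear functional φ_j that is positive on u_j and u_{j+1} defines an isomorphism τ_j: V_j ≅ ker φ_j ≅ V_{j+1}.

**Lemma 11.** Suppose any three consecutive vectors among u₁,…,u₅ are linearly independent. Then every orientation-preserving isomorphism β: V₁ → V₅ equals τ₄τ₃τ₂τ₁ for suitable φ₁,…,φ₄.

*Proof.* Put ν_j = u_j × u_{j+1}. Scalar product with ν_j is a functional on both V_j and V_{j+1}; denote it by ν_j as well.

The bases (u_{j+1},ν_j) of V_j and (−u_j,ν_j) of V_{j+1} are positively oriented. In these bases, the matrix of τ_j has rows (a,b) and (0,1), where a = φ_j(u_{j+1})/φ_j(u_j) and b = φ_j(ν_j)/φ_j(u_j). So τ_j can be any orientation-preserving isomorphism that preserves the functional ν_j.

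It therefore suffices to find orientation-preserving isomorphisms θ_j: V₁ → V_j with θ₁ = id, θ₅ = β and ν_jθ_j = ν_jθ_{j+1}. Call this common functional ψ_j. Then ψ₁ and ψ₄ are prescribed and nonzero.

For j = 2,3,4, the functionals ν_{j−1} and ν_j are coordinates on V_j. So ψ_{j−1} and ψ_j determine θ_j, and θ_j preserves orientation exactly when det(ψ_{j−1},ψ_j) has a prescribed sign.

Choose ψ₂ to satisfy the first sign condition and not be parallel to ψ₄. The other two conditions are linearly independent strict inequalities on ψ₃, so they have a common solution. ∎

**Proof of Proposition 9.** The five cycles homotopic to γ_i lie in an annulus bounded by two of them. These g annuli are disjoint. Removing their interiors leaves a sphere with 2g disjoint chordless holes.

By (F1), realize this sphere on the boundary of a convex polytope Q, with the holes as facets. We attach one tube for each annulus.

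*Planar drawings.* Name the five cycles of an annulus R₀, R₁, R₂, R₃, R₅, in order. Let R₄ be the cycle J that Lemma 10 gives between R₃ and R₅. Let X_j be the annulus between R_{j−1} and R_j. Let A and B be the facets bounded by R₀ and R₅, with outward unit normals n_A and n_B.

Using (F1), draw X₁, X₂ and X₃ successively inside A. Using Lemma 10, draw X₄ inside R₃ and X₅ inside B. Let α be the affine map from the plane of A to the plane of B that matches the two copies of R₄.

Orient S to agree with the outward orientation of ∂Q. The drawings in A and B are then positively oriented, so each induces the clockwise orientation on its copy of R₄. In S these two induced orientations are opposite. Hence α reverses the outward orientations of the two planes.

*Axes.* For each tube take a closed polygonal path

y₀ = 0, y₁ = n_A, y₂, y₃, y₄ = n_B, y₅ = 0,

with y₂ and y₃ generic. Distinct facets have distinct normals, so these g paths are simple and meet only at 0. Put u_j = y_j−y_{j−1}. Any three consecutive vectors u_j are independent.

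Since u₁ = n_A and u₅ = −n_B, the linear part of α is an orientation-preserving map V₁ → V₅. Choose φ₁,…,φ₄ for it by Lemma 11.

Let t be large. Fix x₀ ∈ A, and put x₅ = α(x₀), x₁ = x₀+tn_A and x₄ = x₅+tn_B. Since u₂, u₃, u₄ is a basis, we can choose x₂ and x₃ so that x_j−x_{j−1} = (t+O(1))u_j for all j. Then x_j = ty_j+O(1), where the bounds are independent of t.

Let Π₀ and Π₅ be the planes of A and B, and let Π_j = x_j+ker φ_j for 1 ≤ j ≤ 4. Projection along u_j maps Π_{j−1} to Π_j. The composite of these five projections is α.

*Tubes.* Use these projections to carry the drawing of X_j to Π_{j−1}: forwards from A for j ≤ 4, and backwards from B for j = 5. Leave the vertices of R_{j−1} in Π_{j−1}. Move those of R_j along u_j to Π_j. Move all other vertices of X_j halfway to Π_j along u_j.

The positions agree on shared cycles. For R₄, this is because the composite projection is α. Each X_j is embedded, because it projects injectively along u_j.

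It remains to check that different pieces are disjoint except along shared cycles, for large t.

- The pieces X_j and X_{j+1} lie on opposite sides of Π_j. Each meets Π_j exactly in R_j, because R_j is chordless and is not a triangle.
- The first and last pieces of the tubes lie in the outward normal prisms over their facets, and meet Q only in the boundaries of those facets. Normal prisms over disjoint facets of a convex polytope are disjoint.
- Each X_j lies within O(1) of the segment t[y_{j−1},y_j]. So all other pairs of pieces are at distance Ω(t), and so is each middle piece from Q.

Thus ∂Q with the open hole facets removed, together with the tubes, realizes G. ∎

## 5. The polynomial lower bound

Let 𝓜_g be the set of cubic graphs embedded in S with a single face, a disc, taken up to homeomorphism. Walsh and Lehman [24] showed that there are 2(6g−3)!/(12^g g!(3g−2)!) rooted such maps. Hence

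|𝓜_g| ≥ g^{2g} e^{−O(g)}.  (4)

Put k = g^ε, with 0 < ε < 1/8 fixed and g large. Call M ∈ 𝓜_g *tame* if a subdivision of M is an embedded subgraph of some triangulation G of S such that

- G has at most kg triangles;
- G has maximum degree at most k;
- G is realizable in ℝ³.

**Proposition 12.** At most g^{2g−g/40} k^{O(g)} maps are tame, where the implied constant is absolute.

**Proof of the lower bound in Theorem 1.** For small ε, (4) and Proposition 12 give a map M that is not tame. Triangulate its face in a zigzag and take two barycentric subdivisions. This gives a triangulation G₀ with O(g) triangles and bounded degree.

Subdivide each triangle of G₀ regularly into j² triangles, where j = ⌊g^{ε/3}⌋. The result has bounded degree and at most kg triangles, so it is not realizable.

Along an edge of this subdivision, the barycentric coordinates of G₀ change by at most 1/j. Every point has a coordinate that is at least 1/3. So a cycle of length less than 2j/3 stays in an open vertex star of G₀ and is contractible. The edge-width is therefore at least 2j/3. ∎

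The counting strategy for Proposition 12 follows Guth, Parlier and Young [11]. The geometric saving comes from the planarity of horizontal sections, in the spirit of Pach and Wenger [18].

### 5.1 Diagrams

Let O be a graph embedded in S with all faces discs. A *frame* of O is a spanning tree together with 2g *extra edges* whose fundamental cycles form a basis of H₁(S). Its complement is a disc.

Walking around the tree, we meet the 4g ends of the extra edges. The resulting perfect matching of {1,…,4g} is a *diagram* of the frame. A diagram *fits* M if it arises from some O that has at most k⁴g edges and contains a subdivision of M.

**Lemma 13.** Each diagram fits at most k^{O(g)} maps.

*Proof.* Cut the extra edges of the frame at their midpoints, giving a plane tree with 4g distinguished leaves. Repeatedly prune the other leaves, suppress vertices of degree two, and reglue. The result is a one-face map H with O(g) edges. Given the diagram, there are e^{O(g)} possibilities for H.

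Push M slightly off O. Near a vertex of O of degree δ, this creates at most 3δ crossings with H, so there are O(k⁴g) crossings in total. Now isotope M to minimize the number of crossings.

Cutting S along H gives a polygon with O(g) corners. In it, M consists of O(g) edges incident with vertices of M, together with chords of the polygon.

The regions cut out by the chords form a tree. Every leaf region contains a corner or a vertex of M, since otherwise an isotopy would remove two crossings. A region of degree two containing neither is a rectangle between parallel chords. So the chords form O(g) parallel bundles.

Replace each bundle by one chord. Together with the polygon boundary, this gives a connected plane graph with O(g) edges. There are e^{O(g)} such graphs [23], even with a root and the corners marked. The bundle sizes are O(g) positive integers with sum O(k⁴g), which leaves k^{O(g)} choices. These data and H determine M. ∎

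Put q = ⌈g/2⌉. We will use the following observation twice.

Suppose the cycle space of a subgraph A ⊂ O has dimension q and injects into H₁(S). Then any maximal forest of A extends to the tree of a frame in which the other q edges of A are extra. Call these q edges *cheap*.

If the 2q ends of the cheap edges are grouped according to disjoint subtrees to which they attach, the resulting *blocks* form a non-crossing partition. There are e^{O(g)} choices for the positions of these ends and for this partition. The other ends can be matched in at most (4g)^{2g−q} ways.

We will show that, after e^{O(g)} further choices, each cheap end has only k^{O(1)}g^{19/20} possible partners. Every tame map is then fitted by one of at most

e^{O(g)} (4g)^{2g−q} (k^{O(1)}g^{19/20})^q ≤ g^{2g−g/40} k^{O(g)}  (5)

diagrams. With Lemma 13, this proves Proposition 12.

### 5.2 Slicing a realization

Let G witness that M is tame, and identify S with a realization of G whose vertices have distinct heights. Put

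K = ⌈g^{1/20}⌉ and L = ⌈k²⌉.

Choose K horizontal planes that avoid the vertices, so that each of the K+1 open slabs contains O(kg/K) vertices. Each plane meets S in disjoint simple *level polygons*, with at most kg sides in total. After a small perturbation of the vertices, no three polygon vertices in one plane are collinear.

We can mark z ≤ g/ln g edges of G so that any L consecutive vertices of a level polygon include a point of a marked edge. To see this, mark edges independently with probability 10 ln g/L. There are at most g² such sets of L vertices, and each is missed with probability at most g⁻¹⁰. The expected number of marks is O(g log g/k).

For each marked edge that meets a plane, its *marked segment* is the part between its first and last crossing with the planes. Marked segments are pairwise disjoint.

The marked points cut the level polygons containing them into *links*, each with at most L sides. Let Y′ be the union of the links and the marked segments. Let Y be Y′ together with the unmarked level polygons.

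Each unmarked polygon can be pushed off Y. So (1) gives

2g ≤ ρ(Y′) + 2ρ(S∖Y).

Hence ρ(S∖Y) ≥ q or ρ(Y′) > g.

### 5.3 First case: ρ(S∖Y) ≥ q

In each slab, draw the following dual graph on S. Its nodes are the triangles meeting the slab. Its arcs correspond to the edges of G meeting the slab, except marked edges that cross the slab completely. Every loop in S∖Y is homotopic to a closed walk in one of these disjoint graphs.

Call a node *special* if its triangle has a vertex in the slab. There are O(k²g/K) special nodes per slab and at most 3kg in total. Every node has degree at most 3.

A non-special triangle has exactly two edges meeting the slab, and both cross it completely. So a connected set of non-special nodes follows a level polygon through unmarked edges, and has at most L nodes.

Consequently, every component has size O(k⁴g/K). The components containing special nodes have total size O(k³g), and every other component has at most L nodes.

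Choose a maximal forest of these graphs and q further arcs whose fundamental cycles are independent in H₁(S). Keep the components that contain one of these arcs, and call the result A. Then A has size O(k³g), so the overlay O = G∪A has at most k⁴g edges.

Take the blocks to be the cheap ends in each component of A. Each cheap end is matched within its block, so it has O(k⁴g/K) = O(k⁴g^{19/20}) possible partners. This gives (5).

### 5.4 Second case: ρ(Y′) > g

We use three known results.

- Any m points in general position in the plane have a spanning path that every line crosses O(√m) times [5]. This property of a path depends only on the order type of the points.
- A family of N ≥ 2 polynomials of bounded degree in m real variables has N^{O(m)} sign patterns [25].
- In a planar graph with N vertices and nonnegative vertex weights of total at most 1, one can delete O(√(N/η)) vertices so that every component has weight at most η [14].

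Label the marked edges 1,…,z.

**Claim.** In each plane, the marked points can be partitioned into groups of size at most g^{17/20} so that:

1. all but o(g) links, counted over all planes, have both ends in one group;
2. the K partitions, regarded as partitions of sets of labels, come from a list of e^{O(g)} possibilities that does not depend on G.

*Proof.* Each marked edge meets an interval of planes, which gives at most (K+1)^{2z} possibilities. The lines of the non-horizontal marked edges and the heights of the planes are described by at most 4z+K real parameters. The orientations of triples of marked points in the planes are signs of at most Kz³ polynomials of bounded degree in these parameters. So there are g^{O(z+K)} = e^{O(g)} possibilities for the K order types. Fix a spanning path as above for every order type.

In one plane, overlay this path with the level polygons. Bend its edges slightly to remove overlaps and triple crossings. The result is a planar graph with O(kg^{3/2}) vertices.

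Give each marked point weight 1/g and take η = g^{−3/20}. We can delete

s = O(√k·g^{33/40})

vertices so that each component contains at most g^{17/20} marked points. Group the marked points by component, with deleted marked points as singletons.

Each deleted vertex lies on at most two links. So at most 2Ks = O(√k·g^{7/8}) = o(g) links have ends in different groups.

Each deleted vertex also lies on at most two edges of the path. So the groups are unions of the at most 2s+1 subpaths left when those edges are removed. Given the order types, this leaves g^{O(Ks)} = e^{O(g)} possibilities. ∎

Remove from Y′ the o(g) links whose ends lie in different groups. Each removal lowers ρ by at most 1, so ρ remains at least q.

Choose a subgraph A consisting of all marked segments and at most z+q remaining links, whose cycle space has dimension q and injects into H₁(S). The overlay O = G∪A has O(Lg) ≤ k⁴g edges.

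Take a maximal forest of A containing the marked segments. The q cheap edges then lie on distinct links. Each marked segment, with the remnants of these q links that hang from it, is a subtree. These subtrees are disjoint, and we use them to define the blocks.

A block has at most 2K ends. Labelling the blocks by their marked edges takes at most z^z = e^{O(g)} choices. Choosing the partitions from the Claim takes e^{O(g)} more.

The partner of a cheap end lies in a block whose label shares a group with its own label in some plane. So it has at most K·g^{17/20}·2K = O(g^{19/20}) possible partners. This gives (5) and completes the proof of Proposition 12, and of Theorem 1. ∎

## 6. Surfaces that are not realizable in ℝ⁴

**Proof of Theorem 3.** Fix w ≥ 3 and let n be large. Include each triple of {1,…,n} as a triangle independently with probability p = (ln n)²/n².

The first step is Newman's argument [16]. Fix n generic points in ℝ⁴. By the van Kampen–Flores theorem, any seven of them contain two disjoint triples whose triangles intersect. So there are Θ(n⁶) intersecting pairs of disjoint triples. By Janson's inequality, the probability that no such pair is included is at most

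exp(−Ω( n¹²p⁴ / (n⁶p² + n⁹p³) )) = exp(−Ω(n ln² n)).

The intersecting pairs depend only on the order type of the points, and there are n^{O(n)} order types [9]. Any realization can be perturbed to a generic one. So the random complex is realizable in ℝ⁴ with probability exp(−Ω(n ln² n)).

Now consider its vertex–triangle incidence graph. There are at most n^{2j} potential cycles of length 2j, each present with probability p^j. By Harris's inequality, the probability that there is no cycle of length at most 2w is at least

∏_{j=2}^{w} (1−p^j)^{n^{2j}} ≥ exp(−O((ln n)^{2w})).

This exceeds the probability of being realizable. Hence some non-realizable complex has incidence girth greater than 2w. Let X be a non-realizable connected component of it.

No two triangles of X share an edge, and X is homotopy equivalent to its incidence graph. So every closed walk of length at most w is contractible in X.

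Orient the triangles of X, and arrange them cyclically around each vertex with gaps between them. This gives an orientable ribbon graph in which each triangle of X is a face.

Each other face is bounded by a closed walk v₁…v_m with m ≥ 3. Fill it with a cylinder on vertices (i,j), for i ∈ ℤ/m and 0 ≤ j ≤ w, where (i,0) = v_i and all other vertices are new. Cut each square by the diagonal (i,j)(i+1,j+1), and cone off the last ring. The result is a closed orientable triangulated surface containing X, so it is not realizable in ℝ⁴.

Finally, consider a cycle of length less than w. If it avoids X, it lies in an open disc. If it meets X, it cannot reach a cone point. The retraction (i,j) ↦ v_i then deforms it to a closed walk in X of no greater length. In both cases it is contractible, so the edge-width is at least w. ∎
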